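# Existence, uniqueness and location of the critical end point in the two-flavor linear sigma model coupled to quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the renormalized two-flavor linear sigma model with quarks at leading order in the number of colors, for any nonzero pion mass and without expanding in the temperature or the chemical potential. We prove that the model has at most one critical end point (CEP) and one first order line. The CEP exists if and only if the vacuum masses satisfy an elementary inequality, which places the sigma mass below a threshold. Its position is then the unique solution of three explicit equations, which we solve in closed form near the threshold. The proof rests on the observation that temperature acts on the quark loop as a sequence of smoothing operations in the quark mass, each obeying a maximum principle. We also show that the CEP survives a small ring-diagram correction and compute its displacement.

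## 1 Introduction

Whether strongly interacting matter has a critical end point (CEP) in the plane of temperature $T$ and baryon chemical potential $\mu_B$ is a central question about the QCD phase diagram. Lattice QCD finds a crossover at $\mu_B=0$ [1], while functional methods point to a CEP near $T\simeq110$ MeV and $\mu_B\simeq600$–$650$ MeV [2]. The sign problem prevents a direct lattice test, so chiral models remain useful for understanding what creates a CEP and what removes it.

One of the most widely used is the linear sigma model with quarks (LSMq). Ayala, Hernández, Loewe, Rojas and Zamora [3] computed its ring-resummed potential in high- and low-temperature expansions. They placed the CEP in the window $5.02<\mu_B/T_c<5.18$, $0.14<T/T_c<0.23$, where $T_c$ is the transition temperature at $\mu_B=0$. Their potential is even in the order parameter, and a second order line stands in for the crossover. The point they find is therefore tricritical. Later work in this framework has addressed baryon number fluctuations [4] and self-consistent masses at $T=0$ [5].

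With explicit symmetry breaking, the CEP has been located numerically, one parameter set at a time. This has been done with the quark vacuum term [6,7], with on-shell parameters [8,9], and with the functional renormalization group [10]. Numerical studies also show that a heavy sigma can remove the CEP [11], and that treatments beyond mean field can produce two critical points [12,13]. For the Nambu–Jona-Lasinio model, the critical conditions have been recast as constraints on the couplings [14]. To our knowledge, none of these works establishes how many critical points the renormalized LSMq has, or gives a necessary and sufficient condition for a CEP at nonzero pion mass.

In this work we answer both questions at leading order in the number of colors $N_c$, for all values of the couplings. The plan is the following. In Sec. 2 we write the effective potential and state the two properties of the quark loop that we need. In Sec. 3 we obtain the phase diagram, locate the CEP, include the meson corrections and compare with earlier results. Section 4 contains the conclusions. The appendices give the proofs of the two properties and the expansion near threshold.

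## 2 The linear sigma model with quarks

The Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\tfrac12(\partial_\mu\sigma)^2+\tfrac12(\partial_\mu\vec\pi)^2+\frac{a^2}{2}(\sigma^2+\vec\pi^2)-\frac\lambda4(\sigma^2+\vec\pi^2)^2+h\sigma\\
&+\bar\psi\left[i\gamma^\mu\partial_\mu-g(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)\right]\psi .
\end{aligned}\tag{1}
$$

A homogeneous condensate $\langle\sigma\rangle=v$ gives the quarks a mass $M=gv$. We write $v_0$ and $M_0$ for the vacuum values, $\mu=\mu_B/3$, and $c=N_cN_f/4\pi^2$ with $N_f=2$.

For large $N_c$, with $g^2N_c$ and $\lambda N_c$ fixed, the leading potential consists of the tree-level terms and the quark loop [6,8]. In the $\overline{\rm MS}$ scheme at the scale $M_0$ it reads

$$
\begin{aligned}
V={}&-\frac{a^2}{2}v^2+\frac\lambda4v^4-hv-\frac c4M^4\left[\ln\frac{M^2}{M_0^2}-\frac32\right]\\
&-2N_cN_fT\sum_\pm\int\frac{d^3p}{(2\pi)^3}\ln\left(1+e^{-(E\pm\mu)/T}\right),
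\end{aligned}\tag{2}
$$

with $E=\sqrt{p^2+M^2}$. Let $m_\pi$ and $m_\sigma$ be the vacuum curvature masses, so that $h=m_\pi^2v_0$ and $V_{vv}(v_0)=m_\sigma^2$. We define

$$
P=\frac{m_\pi^2}{2g^2cM_0^2},\qquad Q=\frac{m_\sigma^2-m_\pi^2}{4g^2cM_0^2}=\frac{\lambda}{2g^4c},\tag{3}
$$

and trade the model parameters for

$$
H=PM_0^3,\qquad \Lambda=M_0e^{Q},\qquad \alpha=\frac{a^2}{2g^2c}=\left(\tfrac12+Q-P\right)M_0^2 .\tag{4}
$$

Our only assumption on the parameters is $m_\sigma>m_\pi>0$, that is, $H>0$ and $\Lambda>M_0$. On-shell parameter fixing [8,9] gives a potential of the same form, and only changes how the curvature masses are related to measured quantities.

We set $x=M^2$. Primes denote $\partial/\partial x$, and the subscripts $T$ and $\mu$ denote partial derivatives. Then $V'=c\,\Phi$, where

$$
\Phi=F-\frac HM,\qquad F=-\alpha+\frac x2\left(1-\ln\frac{x}{\Lambda^2}\right)+2\int_M^\infty dE\,p\,f(E).\tag{5}
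$$

Here $p=\sqrt{E^2-x}$, and $f$ is the sum of the quark and antiquark occupation numbers,

$$
f(E)=1-\frac{\sinh(E/T)}{\cosh(E/T)+\cosh(\mu/T)} .\tag{6}
$$

Since $f$ falls from 1 to 0, the function $\rho=-\partial f/\partial E$ is a probability density on $E>0$. At $T=0$ it becomes $\delta(E-\mu)$. We denote averages with this density by $\langle\cdot\rangle$. We also define the rapidity $t$ by $E=M\cosh t$ for $E>M$, and $t=0$ otherwise. An integration by parts gives

$$
\begin{aligned}
F&=-\alpha+\frac x2+xF'+\frac x2\langle\sinh2t\rangle,\\
F'&=\ln\frac\Lambda M-\langle t\rangle,\qquad F''=\frac{S-1}{2x},
\end{aligned}\tag{7}
$$

where

$$
S(M)=\int_M^\infty dE\,\frac Ep\,\rho(E)=\int_0^\infty dp\,\rho\big(\sqrt{p^2+M^2}\big).\tag{8}
$$

Recall that the quark vacuum term makes $V$ unbounded below at very large fields. As is customary, equilibrium is defined within the basin of the physical vacuum, for which we take $0\le M\le\Lambda$. The vacuum part of $\Phi$ increases on this range and vanishes at $M_0$, and the matter part is positive for $T>0$. Hence $\Phi>0$ on $[M_0,\Lambda]$, and the solutions of the gap equation $\Phi=0$ in this basin lie in $0<M<M_0$.

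The analysis uses two properties of the quark loop. Neither involves the model parameters.

**(I)** For $T,\mu>0$ and $M\ge0$,

$$
F_\mu>0,\qquad F_T>0,\qquad \mathcal J\equiv F_\mu F_T'-F_TF_\mu'>0 .\tag{9}
$$

**(II)** For $T>0$ and $\mu\ge0$, the function $M^3[S(M)-1]$ takes each positive value at most twice, counting multiplicity. Moreover, if $S>1$ at some mass, then $S\ge1$ at all smaller masses.

They are proved in Appendices A and B, respectively.

## 3 The phase diagram and the critical end point

We introduce the elementary functions

$$
t_0(M)=\ln\frac\Lambda M+\frac{H}{2M^3},\qquad A(M)=\frac{M^2}{2}\left[1+\sinh2t_0(M)\right]-\frac{3H}{2M}.\tag{10}
$$

Let $A_*$ be the minimum of $A$ on $0<M\le M_0$, attained at $M_*$, and let $t_*=t_0(M_*)$. By a critical point we mean a solution of $\Phi=\Phi'=\Phi''=0$ with $M<M_0$. Our main result describes the whole region $T>0$, $\mu\ge0$.

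**(a)** If $\alpha\le A_*$, the gap equation has exactly one solution, which is analytic in $T$ and $\mu$. Chiral symmetry is restored through a crossover everywhere.

**(b)** If $\alpha>A_*$, there is exactly one critical point. It is the unique solution with $M<M_0$ of

$$
\boxed{
\begin{aligned}
H&=\tfrac23M^3(S-1),\\
\ln(\Lambda/M)&=\langle t\rangle-\tfrac13(S-1),\\
\alpha&=M^2\left[\tfrac32-S+\tfrac12\langle\sinh2t\rangle\right].
\end{aligned}}\tag{11}
$$

For each $T<T^{\rm CEP}$ there is exactly one first order transition, at $\mu=\mu_c(T)$. This line is analytic, strictly decreasing, and ends at the critical point. There are no other transitions.

**(c)** At fixed $g$, $v_0$ and $m_\pi$, the sigma masses for which case (b) holds form a single, possibly empty, interval $m_\pi<m_\sigma<m_\sigma^c$. Its upper end is fixed by $\alpha=A_*$.

Equations (11) are the conditions $\Phi=\Phi'=\Phi''=0$ rewritten with Eq. (7). We prove the remaining statements in six steps.

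*Step 1. Number of solutions.* For $T>0$, $\Phi$ is analytic in $x>0$ and

$$
\Phi''=\frac{M^3(S-1)-3H/2}{2M^5}.\tag{12}
$$

By (II), $\Phi''$ has at most two zeros. By Rolle's theorem, $\Phi$ has at most four, counting multiplicity. One of these lies beyond $\Lambda$, because $\Phi>0$ at $M=\Lambda$ and $\Phi\to-\infty$ as $M\to\infty$. Thus the gap equation has at most three solutions in $(0,M_0)$.

A critical point is therefore a zero of order exactly three, and is the only zero in this range. Since $\Phi$ is negative near $M=0$ and positive at $M_0$,

$$
\Phi'''>0\quad\text{at every critical point.}\tag{13}
$$

At $\mu=0$ the density $\rho$ is decreasing, so Eq. (8) gives $S<1$ and $\Phi$ is strictly concave. There is then one solution in $(0,M_0)$, and it has $\Phi'>0$.

*Step 2. Curves of constant mass.* Fix $M\in(0,M_0)$. At $T=0$ we have $\Phi<0$ for $\mu\le M$. By (I), $\Phi$ increases with $T$ and $\mu$, and it is unbounded in both. The equation $\Phi=0$ thus defines a decreasing curve $\mu=\hat\mu(M,T)$ from a point $\hat\mu(M,0)>M$ on the $\mu$ axis to the $T$ axis. Along it,

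$$
\frac{d\Phi'}{dT}=F_T'-F_\mu'\frac{F_T}{F_\mu}=\frac{\mathcal J}{F_\mu}>0 .\tag{14}
$$

The function $\Phi'$ is continuous up to both ends of the curve, and it is positive on the $T$ axis by Step 1. It therefore vanishes at some $T>0$ if and only if it is negative at $T=0$. In that case it vanishes once, at a temperature that we call $\tau(M)$.

At $T=0$, write $\mu=M\cosh t$. Equation (7) gives $\Phi'=t_0-t$. It also shows that $\Phi$ increases strictly with $t$ and equals $A(M)-\alpha$ at $t=t_0>0$. Hence the solution of $\Phi=0$ has $\Phi'<0$ precisely when $A(M)<\alpha$. The temperature $\tau(M)$ is thus defined exactly on

$$
I=\{M\in(0,M_0):A(M)<\alpha\}.\tag{15}
$$

If $I$ is empty, every solution at $T>0$ has $\Phi'>0$. There can then be only one, and it is analytic by the implicit function theorem. This proves (a).

*Step 3. The set $I$ is an interval.* Differentiating Eq. (10),

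$$
\frac{dA}{dM}=2M\sinh^2t_0\left[\coth t_0-1-\frac{3H}{2M^3}\right].\tag{16}
$$

The bracket increases strictly with $M$, because $t_0$ is positive and decreasing. So $M_*$ is the unique zero of the bracket, or equals $M_0$ if there is none. Furthermore, $A\to\infty$ as $M\to0$, and

$$
A(M_0)-\alpha=\tfrac12M_0^2\left[\sinh(2Q+P)-(2Q+P)\right]>0 .\tag{17}
$$

For $\alpha>A_*$ it follows that $I=(M_-,M_+)$, with $0<M_-<M_+<M_0$.

*Step 4. Uniqueness of the critical point.* Since $\mathcal J\ne0$, the function $\tau$ is analytic on $I$. It tends to zero at $M_\pm$. Indeed, $T$ and $\mu$ are bounded on these solutions, and a positive limit point would give $\Phi=\Phi'=0$ with $T>0$ at a mass outside $I$, contrary to Step 2.

Differentiating $\Phi=\Phi'=0$ with respect to $x$ gives

$$
\frac{d\tau}{dx}=-\frac{F_\mu}{\mathcal J}\,\Phi'',\qquad \frac{d\mu}{dx}=-\frac{F_T}{F_\mu}\frac{d\tau}{dx}.\tag{18}
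$$

The critical points are therefore the stationary points of $\tau$. At each of them, Eq. (13) implies

$$
\frac{d^2\tau}{dx^2}=-\frac{F_\mu}{\mathcal J}\,\Phi'''<0 .\tag{19}
$$

Two strict maxima would have a minimum between them, which Eq. (19) forbids. Hence there is exactly one critical point, and $T^{\rm CEP}=\max_I\tau$.

*Step 5. The first order line.* At fixed $T>0$, the isotherm $\hat\mu(M,T)$ diverges as $M\to0$ and reaches zero at the solution for $\mu=0$. Its slope in $x$ is $-\Phi'/F_\mu$, which is positive exactly where $\tau(M)>T$. For $T\ge T^{\rm CEP}$ the isotherm is strictly decreasing, and the gap equation has one solution for each $\mu$.

For $T<T^{\rm CEP}$ the isotherm rises on a single interval $(M_1,M_2)$. The potential then has two minima $M_l<M_h$ for $\hat\mu(M_1,T)<\mu<\hat\mu(M_2,T)$, and one otherwise. The difference $\Delta=V(M_h)-V(M_l)$ is negative at the lower end of this range, where the minimum $M_l$ disappears, and positive at the upper end. In addition,

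$$
\Delta_\mu=c\int_{M_l^2}^{M_h^2}F_\mu\,dx>0,\qquad \Delta_T=c\int_{M_l^2}^{M_h^2}F_T\,dx>0 .\tag{20}
$$

Thus $\Delta$ vanishes at a single analytic $\mu_c(T)$, with $d\mu_c/dT=-\Delta_T/\Delta_\mu<0$. As $T\to T^{\rm CEP}$, both $M_1$ and $M_2$ tend to the critical mass, so $\mu_c\to\mu^{\rm CEP}$. This proves (b).

*Step 6. The threshold.* Varying $m_\sigma$ changes $Q$ at fixed $P$ and $M_0$. Where $\alpha=A_*$, Eq. (17) implies $M_*<M_0$, and

$$
\frac{\partial(\alpha-A_*)}{\partial Q}=M_0^2-M_*^2\cosh2t_* .\tag{21}
$$

For these parameters $\Phi'\ge0$ on the whole $T=0$ isotherm, so $\hat\mu(M,0)$ is nonincreasing. Since $\hat\mu(M,0)>M$ for every $M<M_0$, we obtain $M_*\cosh t_*=\hat\mu(M_*,0)\ge M_0$. Equation (21) is then negative, so $\alpha-A_*$ can cross zero only once, downwards. It is negative for large $Q$, because $A_*$ grows exponentially and $\alpha$ linearly. This proves (c).

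*Position near the threshold.* When $\delta=\alpha-A_*$ is small and positive, Eqs. (11) can be solved in closed form. Appendix C gives

$$
\begin{aligned}
\left(T^{\rm CEP}\right)^2&=\frac{3\tanh t_*}{2\pi^2}\,\delta+O(\delta^2),\\
\mu^{\rm CEP}&=M_*\cosh t_*\left[1+\frac{\pi^2\left(T^{\rm CEP}\right)^2}{6M_*^2\sinh^2t_*}\right]+O(\delta^2).
\end{aligned}\tag{22}
$$

As a check, we take the parameters of Ref. [7]: $N_c=3$, $g=3.3$, $v_0=93$ MeV, $m_\pi=138$ MeV and $m_\sigma=500$ MeV. They give

$$
\alpha=0.8093\,M_0^2,\quad M_*=0.6353\,M_0,\quad t_*=0.9432,\quad A_*=0.7077\,M_0^2 .
$$

Case (b) applies, and the leading terms of Eq. (22) give $(\mu,T)=(299.6,\,32.7)$ MeV. The numerical result of Ref. [7] is $(299.35,\,32.24)$ MeV. Equation (22) is asymptotic, so this agreement is a check and not an error bound. For the same $g$, $v_0$ and $m_\pi$, the exact condition $\alpha=A_*$ gives $m_\sigma^c\simeq599$ MeV.

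*Meson contributions.* The leading field-dependent meson term at high temperature is $\lambda T^2v^2/4$. Adding it replaces $\alpha$ by $\alpha-\zeta T^2$, with $\zeta=\lambda/4g^2c>0$. This increases $F_T$ by $2\zeta T$ and $\mathcal J$ by $-2\zeta TF_\mu'>0$. It changes neither $\Phi''$ nor the potential at $T=0$. Statements (a)–(c) therefore still hold, with the same threshold and with this replacement in Eq. (11).

Consider instead the full ring term, in the form used at low temperature in Ref. [3] but left unexpanded:

$$
V_{\rm ring}=\sum_{b=\sigma,\vec\pi}\left\{\frac{\bar m_b^4}{64\pi^2}\left[\ln\frac{\bar m_b^2}{M_0^2}-\frac32\right]+T\int\frac{d^3k}{(2\pi)^3}\ln\left(1-e^{-\sqrt{k^2+\bar m_b^2}/T}\right)\right\},\tag{23}
$$

plus polynomial counterterms. The screened masses contain the self-energy $\Pi=2g^2c(\mu^2+\pi^2T^2/3)$. Since $F|_{x=0}=\mu^2+\pi^2T^2/3-\alpha$, they are

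$$
\bar m_\pi^2=\lambda v^2+2g^2c\,F|_{x=0},\qquad \bar m_\sigma^2=3\lambda v^2+2g^2c\,F|_{x=0}.\tag{24}
$$

At the CEP, $S>1$ by Eq. (11). By (II), $F$ is then convex between zero and the critical value of $x$, so

$$
F|_{x=0}\ge F-xF'=\frac{3H}{2M}>0 .\tag{25}
$$

Both screened masses are positive, and $V_{\rm ring}$ is analytic near the CEP. It adds to $\Phi$ the term $\omega=V_{\rm ring}'/c$, which is of order $1/N_c$.

The Jacobian of $(\Phi,\Phi',\Phi'')$ with respect to $(x,T,\mu)$ equals $-\mathcal J\Phi'''$ at the CEP. It is nonzero by Eqs. (9) and (13). For large enough $N_c$, the ring-resummed potential therefore has exactly one critical point in a neighborhood of the CEP. Linearizing $\Phi+\omega=\Phi'+\omega'=0$ gives its displacement,

$$
\delta T=\frac{\omega F_\mu'-\omega'F_\mu}{\mathcal J},\qquad \delta\mu=\frac{\omega'F_T-\omega F_T'}{\mathcal J},\tag{26}
$$

up to terms of order $1/N_c^2$.

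*Chiral limit and comparison with Ref. [3].* For $H=0$, the tricritical point is given by the standard Landau conditions $F=F'=0$ at $x=0$,

$$
\mu^2+\frac{\pi^2T^2}{3}=\alpha,\qquad \ln\frac{\Lambda}{4\pi T}={\rm Re}\,\psi\left(\frac12+\frac{i\mu}{2\pi T}\right),\tag{27}
$$

where $\psi$ is the digamma function. By Eq. (14), $F'$ increases with $T$ along the first of these curves. It starts at $\ln(\Lambda/2\sqrt\alpha)$ and ends, at $T_c=\sqrt{3\alpha}/\pi$, with the value $\ln(\Lambda e^{\gamma_E}/\sqrt{3\alpha})$. The latter is positive because $\Lambda^2>2\alpha$. Equations (27) thus have one solution with $T>0$ if $e^{2Q}<2+4Q$, that is $Q<0.839$, and none otherwise.

In the notation of Ref. [3], the vacuum has $v_0^2=(a^2+m_\pi^2)/\lambda$ and curvature $2a^2+3m_\pi^2$, with $m_\pi=139$ MeV. We impose these values on Eq. (2) for three parameter sets of that work. We do so first with an even potential, as there, and then with the linear term $h=m_\pi^2v_0$.

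| $(\lambda,\ g,\ a/{\rm MeV})$ in Ref. [3] | $Q$, even | $(\mu_B/T_c,\ T/T_c)$ from Eq. (27) | $(P,Q)$, linear | $(A_*-\alpha)/M_0^2$ |
|---|---|---|---|---|
| (0.65, 1.40, 68.85) | 0.780 | (5.35, 0.18) | (0.447, 0.557) | 0.36 |
| (0.75, 1.45, 82.05) | 0.765 | (5.33, 0.20) | (0.414, 0.558) | 0.34 |
| (0.85, 1.50, 92.72) | 0.744 | (5.30, 0.23) | (0.382, 0.552) | 0.31 |

For the even potential, the tricritical temperatures lie in the window of Ref. [3]. The values of $\mu_B/T_c$ are a few percent higher than those found there, where meson loops are included and the expansions are truncated.

With the linear term, all three sets fall under case (a). At leading order in $1/N_c$ they have no CEP and no first order transition at $T>0$. A tricritical point is therefore not a safe substitute for the CEP at these couplings.

## 4 Conclusions

We have obtained the homogeneous phase diagram of the renormalized two-flavor LSMq at leading order in $1/N_c$, for all $m_\sigma>m_\pi>0$. There are only two possibilities. For $\alpha\le A_*$ the transition is a crossover at every $T>0$. For $\alpha>A_*$ there is one first order line, ending at one CEP, whose position is the unique solution of Eqs. (11). No matching of high- and low-temperature expansions is needed. In particular, the renormalized quark loop alone can produce neither a second critical point of the kind reported beyond mean field [12,13] nor a back-bending first order line.

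These are statements about the model and not about QCD. The global result includes the leading thermal meson mass. The result for the full ring term is local and perturbative, and we have not shown that $N_c=3$ is large enough for it. We have also left out inhomogeneous phases, pairing, vector interactions, strangeness and the Polyakov loop. Since the proof needs only properties (I) and (II), checking them is a natural first step for any such extension.

## Appendix A: Response to temperature and chemical potential

Here we prove (I). Set $e=E/T$ and $m=\mu/T$. From Eq. (6),

$$
Tf_\mu=\frac{\sinh e\,\sinh m}{(\cosh e+\cosh m)^2}>0\tag{A.1}
$$

and

$$
r(E)\equiv\frac{f_T}{f_\mu}=\frac{e\coth(e/2)+(\cosh m-1)\,e\coth e}{\sinh m}-m .\tag{A.2}
$$

The function $r$ is strictly increasing in $E$, because $y\coth y$ is strictly increasing for $y>0$. From Eq. (5),

$$
F_\mu=2\int_M^\infty dE\,p\,f_\mu>0,\qquad F_\mu'=-\int_M^\infty dE\,\frac{f_\mu}{p}<0 .\tag{A.3}
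$$

The same integrals with $f_\mu$ replaced by $rf_\mu$ give $F_T$ and $F_T'$. They converge also at $M=0$, since $f_\mu=O(E)$. Symmetrizing the products of integrals, we get

$$
\mathcal J=\int_M^\infty\! dE_1\int_M^\infty\! dE_2\,\frac{f_\mu(E_1)f_\mu(E_2)}{p_1p_2}\,(p_1^2-p_2^2)\left[r(E_1)-r(E_2)\right]>0 .\tag{A.4}
$$

Finally, $(F_T/F_\mu)'=\mathcal J/F_\mu^2>0$, and $F_T/F_\mu=\pi^2T/3\mu>0$ at $M=0$. Hence $F_T>0$ for every $M$.

## Appendix B: Temperature as a smoothing in the quark mass

Here we prove (II). For $\mu=0$ we have seen that $S<1$, so there is nothing to prove. We take $\mu>0$ and choose units with $T=1$.

The factorization of a kernel into steps that create no sign changes comes from the theory of variation-diminishing transforms [15], extended to Hankel transforms by Hirschman [16]. We prove the version that we need directly.

*The smoothing steps.* At zero temperature and chemical potential $\nu$, Eq. (8) becomes

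$$
S_0(M;\nu)=\frac{|\nu|\,\theta(|\nu|-M)}{\sqrt{\nu^2-M^2}}=1-M\int_0^\infty ds\,\cos(\nu s)J_1(Ms),\tag{B.1}
$$

where the second form follows from Eq. 6.671.2 of Ref. [17]. The density $\rho$ is that of $|\mu+\xi|$, where $\xi$ has density $\frac14{\rm sech}^2(\xi/2)$ and characteristic function

$$
\frac{\pi s}{\sinh\pi s}=\prod_{n\ge1}\left(1+\frac{s^2}{n^2}\right)^{-1}.\tag{B.2}
$$

The $n$th factor is the characteristic function of the density $\frac n2e^{-n|\xi|}$. Let $S_N(M)$ be the average of $S_0(M;\mu+\xi)$ when only the first $N$ factors are kept. Then

$$
S_N=1-M\int_0^\infty ds\,\cos(\mu s)J_1(Ms)\prod_{n=1}^N\left(1+\frac{s^2}{n^2}\right)^{-1}.\tag{B.3}
$$

By dominated convergence, $S_N\to S$ pointwise. Each $S_N$, including $S_0(M;\mu)$, tends to 1 as $M\to0$. It tends to 0 as $M\to\infty$, by Eq. (8) and the exponential decay of the corresponding density.

Define

$$
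D=M\frac{d}{dM},\qquad L=M\frac d{dM}\frac1M\frac d{dM}=\frac{D^2-2D}{M^2}.
$$

Since $L[MJ_1(Ms)]=-s^2MJ_1(Ms)$, Eq. (B.3) gives

$$
\left(1-\frac{L}{n^2}\right)S_n=S_{n-1},\qquad n\ge1,\tag{B.4}
$$

as distributions on $M>0$. The right side is locally integrable. Hence $S_n$ has a locally absolutely continuous derivative, and Eq. (B.4) holds almost everywhere.

*A comparison principle.* Let $u_\beta(M)=\beta MK_1(\beta M)$, with $K_1$ the modified Bessel function. It decreases from 1 to 0 and satisfies

$$
Lu_\beta=\beta^2u_\beta,\qquad Du_\beta=-(\beta M)^2K_0(\beta M).\tag{B.5}
$$

We say that a function has a *dip* if it is positive at two points and negative at a point between them. We claim that

$$
w=S-b-\kappa u_\beta\tag{B.6}
$$

has no dip, provided that $\kappa\ge0$, $0<\beta\le1$, and either $b\ge0$ or $\beta=1$.

Fix $N\geq1$. Set $\kappa_N=\kappa$ and $\kappa_{n-1}=(1-\beta^2/n^2)\kappa_n$. Then $0\le\kappa_{n-1}\le\kappa_n$, and $\kappa_0=0$ if $\beta=1$. The functions $w_n=S_n-b-\kappa_nu_\beta$ obey

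$$
\frac d{dM}\left(\frac1M\frac{dw_n}{dM}\right)=\frac{n^2}{M}\,(w_n-w_{n-1}),\tag{B.7}
$$

together with

$$
w_{n-1}(0)\ge w_n(0),\qquad w_{n-1}(\infty)=w_n(\infty).\tag{B.8}
$$

The function $w_0$ has no dip. If $b\ge0$, it increases for $M<\mu$ and is nonpositive for $M>\mu$. If $b<0$, then $\kappa_0=0$ and it is positive everywhere.

Now suppose that $w_n$ has a dip, with $n\geq1$. Take three maximal intervals on which it is positive, negative and positive, in that order. Assume that $w_{n-1}\le0$ almost everywhere on one of the two positive intervals. By Eq. (B.7), $M^{-1}dw_n/dM$ increases strictly there, so $w_n$ has no interior maximum. The interval must then extend to $0$ or to $\infty$, with a positive limit of $w_n$ at that end. By Eq. (B.8), $w_{n-1}$ is positive near that end, which is a contradiction.

On the middle interval, $w_n$ vanishes at both ends and has an interior minimum. The same argument with reversed signs shows that $w_{n-1}$ is negative on part of it. Thus $w_{n-1}$ also has a dip.

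By induction, $w_N$ has no dip. A dip of $w$ would be shared by $w_N$ for large $N$, so the claim follows.

We use it in the following form. For the allowed parameters,

$$
w=Dw=0\ \text{ at some }M\quad\Longrightarrow\quad D^2w\le0\ \text{ there}.\tag{B.9}
$$

Otherwise, a small increase of $b$ would produce a dip.

*The shape of $M^3(S-1)$.* First take $\kappa=0$. Choosing $b$ slightly above 1 shows that the set where $S>1$ is an interval. Choosing $b$ slightly below 1, and using $S(0)=1$, shows that $S\ge1$ to the left of it.

It remains to show that every stationary point of $M^3(S-1)$ in this interval is a nondegenerate maximum. There can then be at most one, and (II) follows. At such a point,

$$
DS=-3(S-1)<0,\tag{B.10}
$$

and we must prove that $D^2S+3DS<0$. We use the bounds

$$
1<\frac{K_1(z)}{K_0(z)}<1+\frac1{2z}.\tag{B.11}
$$

The first follows from $K_n(z)=\int_0^\infty dy\,e^{-z\cosh y}\cosh ny$. The second holds because $K_1=-dK_0/dz$ and

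$$
\sqrt z\,e^zK_0(z)=\int_0^\infty dy\,\frac{e^{-y}}{\sqrt{2y+y^2/z}}
$$

increases with $z$.

Suppose that $M\le4$. Take $\beta=1$, $\kappa=DS/Du_1>0$ and $b=S-\kappa u_1$, all evaluated at the stationary point. Equations (B.5) and (B.9) give

$$
D^2S+3DS\le\kappa D^2u_1+3DS=\left[5-\frac{MK_1(M)}{K_0(M)}\right]DS<0,\tag{B.12}
$$

because $MK_1/K_0<M+\frac12<5$.

Suppose that $M>4$. By Eq. (B.11), there is a $z$ between $3$ and $7/2$ with $zK_0(z)/K_1(z)=3$. Take $\beta=z/M<1$, $b=1$ and $\kappa=(S-1)/u_\beta>0$. At the stationary point $Du_\beta=-3u_\beta$, so Eq. (B.10) gives $w=Dw=0$. By Eq. (B.9), $Lw\le0$, which means $D^2S-2DS\le z^2(S-1)$. Therefore

$$
D^2S+3DS\le(z^2-15)(S-1)<0 .\tag{B.13}
$$

This completes the proof of (II).

## Appendix C: Expansion near the threshold

As $\delta=\alpha-A_*\to0^+$, the interval $I$ shrinks to $M_*$. The limiting argument of Step 4 then gives $T^{\rm CEP}\to0$. The chemical potential tends to $M_*\cosh t_*>M_*$, so the Sommerfeld expansion

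$$
\langle G\rangle=G(\mu)+\frac{\pi^2T^2}{6}\frac{d^2G}{dE^2}\bigg|_{E=\mu}+O(T^4)\tag{C.1}
$$

holds uniformly for $G=t$, $Ep$ and $E/p$. We need

$$
\frac{dt}{dE}=\frac1p,\quad \frac{d^2t}{dE^2}=-\frac E{p^3},\quad \frac{d(Ep)}{dE}=\frac{E^2+p^2}{p},\quad \frac{d^2(Ep)}{dE^2}=\frac{E(3p^2-E^2)}{p^3}.
$$

Let $E_0=M\cosh t_0$ and $p_0=M\sinh t_0$. The condition $\Phi'=0$ reads $\langle t\rangle=t_0$ and gives

$$
\mu=E_0\left(1+\frac{\pi^2T^2}{6p_0^2}\right)+O(T^4).\tag{C.2}
$$

Inserting this into $\Phi=0$ and using $x\sinh2t=2Ep$, we obtain

$$
\alpha=A(M)+\frac{2\pi^2}{3}T^2\coth t_0+O(T^4).\tag{C.3}
$$

The condition $\Phi''=0$ becomes $\coth t_0-1-3H/2M^3=O(T^2)$. Its left side has a simple zero at $M_*$, so $M-M_*=O(T^2)$.

Both $A$ and $E_0$ are stationary at $M_*$, by Eq. (16) and

$$
M\frac{dE_0}{dM}=p_0\left[\coth t_0-1-\frac{3H}{2M^3}\right].
$$

We may therefore set $M=M_*$ in Eqs. (C.2) and (C.3), with errors of order $T^4$. This gives Eq. (22).
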